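\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\gr}[1]{\mathbb{#1}}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[Edge-coloring without monochromatic cliques and odd cycles]
{An elementary hardness proof for edge-coloring without monochromatic cliques and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barsukov, Mottet, and Perinti proved that edge-coloring with forbidden monochromatic cliques and odd cycles is either trivial or NP-complete, even on inputs that omit a fixed clique or odd cycle. Their argument relies on model theory, structural Ramsey theory, and the algebraic approach to constraint satisfaction.

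We prove the same theorem by a direct reduction from 3-SAT, with gadgets built from a smallest no-instance. Apart from the hardness of 3-SAT, the only result we quote is the existence of hypergraphs with large girth and large chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

The edges of $\gr K_5$ can be colored red and blue without creating a monochromatic triangle, while the edges of $\gr K_6$ cannot. Deciding whether a given graph has such a coloring is NP-complete~\cite{GJ}, and Burr~\cite{Burr} showed the same for larger cliques in place of triangles. These are special cases of the following problem.

\begin{problem}[$\Col(\F)$]
Fix a number $c\geq 2$ of colors and a finite set $\F$ of graphs with edges colored by $[c]=\{1,\dots,c\}$, called \emph{obstructions}.\\
\textbf{Input:} A graph $\gr X$.\\
\textbf{Question:} Can the edges of $\gr X$ be colored by $[c]$ so that no obstruction has a color-preserving homomorphism to the result?
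\end{problem}

\subsection{The complexity of Ramsey-type problems}

The problems $\Col(\F)$ are expressible in the logic GMSNP, for which Bienvenu, ten Cate, Lutz, and Wolter~\cite{OBDA} asked whether there is a P vs.\ NP-complete dichotomy. Barsukov, Mottet, and Perinti~\cite{BMP} settled the case of monochromatic odd cycles and cliques, where different colors may have different obstructions.

The main difficulty in their proof is to simulate precolored edges in an uncolored graph. Following the treatment of vertex-colorings in~\cite{BMM}, they construct an infinite homogeneous structure, pass to its model-complete core, and analyze its canonical self-maps with the help of a Ramsey expansion. They then build equality gadgets to reduce from a finite constraint satisfaction problem, whose hardness follows from the absence of cyclic polymorphisms.

More recently, Barsukov, Feller, Hadek, and Perinti~\cite{BFHP} obtained a dichotomy for arbitrarily colored cliques, using Ramsey theory and polymorphisms. Their theorem does not include cycles of length at least five. Long odd cycles are a separate obstacle, because gluing two correctly colored graphs along an edge can create a forbidden cycle.

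\subsection{Contributions}

We give a short combinatorial proof of the main theorem of~\cite{BMP}. A graph is \emph{$\gr S$-free} if there is no homomorphism from $\gr S$ to it, and a problem is \emph{trivial} if all its instances are yes-instances. We assume that $c\geq2$ and that cliques have at least three vertices; both conventions are implicit in~\cite{BMP}.

\begin{theorem}[\cite{BMP}]\label{thm:main}
Suppose that every member of $\F$ is a monochromatic odd cycle or clique, and that $\gr S$ is an odd cycle or a clique. On $\gr S$-free graphs, $\Col(\F)$ is trivial or NP-complete.
\end{theorem}

The proof uses two outside facts: the NP-hardness of 3-SAT and a classical theorem of Erd\H os and Hajnal on vertex-colorings of hypergraphs (Theorem~\ref{thm:EH}). It needs no Ramsey theorem for edge-colorings, since a problem that is not trivial supplies a no-instance from which to start. As in~\cite{BMP}, two such theorems tell us which alternative holds.

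\begin{corollary}\label{cor:border}
The problem in Theorem~\ref{thm:main} is NP-complete if every color has an $\gr S$-free obstruction, and it is trivial otherwise.
\end{corollary}

The main new step is Lemma~\ref{lem:plant}, which replaces the infinite-domain part of~\cite{BMP}. We attach copies of a precolored gadget to an uncolored graph for as long as the graph stays colorable. Maximality then shows that every valid coloring gives one of the copies its intended colors. Two further choices shorten the argument. We distinguish only the most restrictive color from all the others, which removes the equality gadgets and the algebra. We also control cliques, odd cycles, and $\gr S$-freeness by a single statement about uncolored graphs (Proposition~\ref{prop:glue}).

Several ideas are taken from~\cite{BMP}, and we prove them again in the form we need. Lemma~\ref{lem:star} is theirs. So are the ideas of protecting an edge by a copy of an obstruction, of iterating a color-determiner to move its output away from its precolored part, and of letting many determiners share that part. Gadgets that force colors go back to Burr, Erd\H os, and Lov\'asz~\cite{BEL}, and hypergraphs of large girth are a standard tool for constructing them~\cite{BNR,RS}. Our encoding of formulas follows Karp's reduction from satisfiability to the clique problem~\cite{Karp}.

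\section{Notations and Definitions}

Graphs are finite and simple, and we write $\gr X\to\gr Y$ if there is a homomorphism from $\gr X$ to $\gr Y$. A graph is $\gr K_k$-free if and only if it has no clique on $k$ vertices. For odd $k$, it is $\gr C_k$-free if and only if it has no odd cycle of length at most $k$. Thus odd cycles and cliques form a chain
\[
\dots\to\gr C_7\to\gr C_5\to\gr C_3=\gr K_3\to\gr K_4\to\gr K_5\to\dots
\]
in which no arrow can be reversed.

A \emph{coloring} of a graph is a map from its edges to $[c]$. It is \emph{valid} if no obstruction maps to it, and a graph is \emph{colorable} if it has a valid coloring. If $h\colon\gr X\to\gr Y$ is a homomorphism, then every valid coloring $\gamma$ of $\gr Y$ pulls back to the valid coloring $\gamma\circ h$ of $\gr X$. Moreover, $\gr X$ is $\gr S$-free if $\gr Y$ is. For a set $P$ of edges, $V(P)$ is the set of their endpoints. The \emph{distance} between two edges is the least distance between an endpoint of one and an endpoint of the other.

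The next notions depend on an integer $\ell\geq3$, which is fixed in Section~\ref{sec:proof}. A graph is \emph{small} if it is a clique or a cycle of length at most $\ell$. An edge is \emph{thin} if it lies on no cycle of length less than $\ell$.

\begin{definition}
Let $\gr H$ and $\gr H'$ be disjoint graphs, let $e_1,\dots,e_k$ be distinct edges of $\gr H$, and let $e'_1,\dots,e'_k$ be edges of $\gr H'$. The \emph{gluing} $\gr H\oplus\gr H'$ is obtained by identifying $e_t$ with $e_t'$ for every $t$, matching their endpoints in either order. The gluing is \emph{clean} if
\begin{enumerate}[(a)]
\item the edges $e'_1,\dots,e'_k$ are pairwise at distance greater than $\ell$ in $\gr H'$, and
\item for every $t$, the edge $e_t$ is thin in $\gr H$ or the edge $e'_t$ is thin in $\gr H'$.
\end{enumerate}
\end{definition}

The edges $e_t$ are allowed to share endpoints. By (a), a clean gluing identifies no further edges, and $\gr H$ is an induced subgraph of it. In particular, colorings of $\gr H$ and $\gr H'$ that agree on the glued edges combine to a coloring of $\gr H\oplus\gr H'$.

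\begin{proposition}\label{prop:glue}
Every small subgraph of a clean gluing $\gr H\oplus\gr H'$ lies in $\gr H$ or is the isomorphic image of a subgraph of $\gr H'$. In particular, a thin edge that is not glued remains thin.
\end{proposition}

\begin{proof}
Call a vertex \emph{inner} if it is not in $\gr H$, and let $\gr Q$ be a small subgraph with an inner vertex $w$. By (a), the vertices within distance two of $w$ in $\gr H'$ meet at most one of the edges $e'_t$. Hence $w$ and its neighbors induce the same graph before and after the gluing. This settles the case where $\gr Q$ is a clique.

Let $\gr Q$ be a cycle, and assume that it meets $\gr H$, as otherwise we are done. Its vertices in $\gr H$ cut it into edges of $\gr H$ and \emph{detours} through inner vertices. A detour has length at most $\ell$, so by (a) it comes from a walk in $\gr H'$ that starts and ends on the same edge $e'_t$. If $\gr Q$ has only one vertex in $\gr H$, this walk is closed and $\gr Q$ comes from $\gr H'$. If $\gr Q$ has exactly two vertices in $\gr H$, they are the endpoints of a unique $e_t$, and again $\gr Q$ comes from $\gr H'$.

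Suppose that $\gr Q$ has at least three vertices in $\gr H$, and take a detour between the endpoints of some $e_t$. It has length at most $\ell-2$, so $e'_t$ is not thin in $\gr H'$. Replacing every detour by the edge between its ends turns $\gr Q$ into a shorter cycle of $\gr H$ through $e_t$, so $e_t$ is not thin in $\gr H$. This contradicts (b).
\end{proof}

The \emph{incidence graph} of a hypergraph is the bipartite graph that joins each hyperedge to its vertices.

\begin{theorem}[Erd\H os and Hajnal, Cor.~13.4 in~\cite{EH}]\label{thm:EH}
For all $r,q,g\geq2$ there is a finite $r$-uniform hypergraph whose incidence graph has no cycle of length at most $g$, and in which every assignment of $q$ labels to the vertices is constant on some hyperedge.
\end{theorem}

\section{Proof of dichotomy}\label{sec:proof}

Fix $\F$ and $\gr S$ as in Theorem~\ref{thm:main}. The problem is clearly in NP. We assume that it is not trivial, and we fix an $\gr S$-free graph $\gr G$ that is not colorable and has as few edges as possible.

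No constant coloring of $\gr G$ is valid. Hence every color $i$ has an obstruction, and the $\to$-least one, denoted $\gr F_i$, maps to $\gr G$. In particular, $\gr F_i$ is $\gr S$-free. A coloring is valid exactly when, for each $i$, the edges of color $i$ form an $\gr F_i$-free graph. We rename the colors so that $\gr F_1\to\gr F_i$ for all $i$. We call color $1$ \emph{red}, we call copies of $\gr F_1$ \emph{links}, and we let $\ell$ be the girth of $\gr F_1$. All edges of a link are thin.

Since $\gr S\not\to\gr F_1$, we also have $\gr F_1\to\gr S$. Therefore every cycle among $\gr F_1,\dots,\gr F_c,\gr S$ has length at most $\ell$, and both validity and $\gr S$-freeness can be checked on small subgraphs. This gives the first of two facts used throughout the section.
\begin{enumerate}
\item[(G)] A clean gluing of $\gr S$-free graphs is $\gr S$-free, and a coloring of it is valid if and only if it is valid on both parts.
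\item[(L)] A coloring of a link is valid unless it is constant with a color $i$ such that $\gr F_i=\gr F_1$.
\end{enumerate}
To see (L), note that $\gr F_i\to\gr F_1$ implies $\gr F_i=\gr F_1$, and that $\gr F_1$ minus an edge is $\gr F_1$-free.

To \emph{block} an edge $e$ is to glue a new link along $e$. This gluing is clean. The other edges of the link are called the \emph{guards} of $e$. If the guards are red, then the link is validly colored exactly when $e$ is not red.

The proof has four steps.
\begin{description}
\item[Color-determiners] We construct a graph in which a precolored forest forces a distant edge to be red.
\item[Removing the precoloring] We construct an uncolored graph with a constant number of long lists of edges, one of which is entirely red in any valid coloring.
\item[Reduction from 3-SAT] We encode a formula by a graph in which some edges are required to be red.
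\item[Hardness proof] We attach a copy of this graph to each list.
\end{description}

\subsection{Color-determiners}

Let $\gr B$ be obtained from $\gr G$ by deleting an edge, and let $x$ be an endpoint of the deleted edge.

\begin{lemma}\label{lem:star}
The graph $\gr B$ is colorable, and each of its valid colorings uses all colors on the edges at $x$.
\end{lemma}

\begin{proof}
It is colorable by the choice of $\gr G$. If a valid coloring misses the color $i$ at $x$, give the deleted edge the color $i$. This edge then lies on no monochromatic cycle or clique, so $\gr G$ is colorable, a contradiction.
\end{proof}

\begin{lemma}\label{lem:det}
There are an $\gr S$-free graph $\gr D$, a valid coloring $\delta$ of $\gr D$, an edge $f$, and a nonempty set $P$ of edges such that:
\begin{enumerate}[(1)]
\item $f$ is red in every valid coloring that agrees with $\delta$ on $P$;
\item every vertex of $V(P)$ is at distance at least $\ell$ from both endpoints of $f$;
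\item $P$ is a forest and its edges are thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a valid coloring of $\gr B$ with as few red edges at $x$ as possible. Let $xy$ be one of them, and let $N$ be the set of edges at $x$ that are not red; both exist by Lemma~\ref{lem:star}. By minimality, $xy$ is red in every valid coloring of $\gr B$ with no red edge in $N$. Obtain $\gr A$ from $\gr B$ by blocking all edges of $N$, and extend the chosen coloring by making the guards red. This coloring is valid, and $xy$ is red in every valid coloring of $\gr A$ with red guards. Note that no guard is incident to $y$.

We define colored graphs $\gr D_k$ with sets $P_k$ of thin red edges, writing $d(v)$ for the distance from a vertex $v$ to $f$. Let $\gr D_0$ be a single red edge $f$, and let $P_0=\{f\}$. To obtain $\gr D_{k+1}$, take each edge $uv\in P_k$, named so that $d(u)\leq d(v)$, and glue a new colored copy of $\gr A$ along it by identifying $y$ with $u$ and $x$ with $v$. Let $P_{k+1}$ consist of the guards of these copies. The gluings are clean and do not change distances between old vertices. By induction, $\gr D_k$ is $\gr S$-free and validly colored, and $f$ is red in every valid coloring of $\gr D_k$ in which $P_k$ is red.

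We claim that $d(u)+d(v)\geq k$ for all $uv\in P_k$. In the copy of $\gr A$ glued along $uv$, every new vertex $w$ satisfies $d(w)\geq d(u)+1\geq d(v)$. A guard of this copy joins a new vertex to $v$ or to another new vertex. The values of $d$ at its endpoints therefore sum to at least $d(u)+d(v)+1$, and the claim follows by induction.

Put $k=2\ell+1$, and let $(\gr D,\delta)$ be the colored graph $\gr D_k$. As $d$ differs by at most one on adjacent vertices, the claim gives $d\geq\ell$ on $V(P_k)$.

If $\gr F_1$ is a cycle, take $P=P_k$. The guards of a copy of $\gr A$ form a tree, namely a union of paths that meet only in $x$. All vertices of this tree other than $x$ are new, so $P$ is a forest.

If $\gr F_1$ is a larger clique, then $\ell=3$ and every edge is thin. Take for $P$ the union of the copies of $N$ added in the last round. It is a forest of stars, and $V(P)\subseteq V(P_k)$. A valid coloring that agrees with $\delta$ on $P$ has no red edge in $P$, so it makes $P_{k-1}$ red, and hence also $f$.
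\end{proof}

\subsection{Removing the precoloring}

Fix $\gr D$, $\delta$, $f$, and $P$ as in Lemma~\ref{lem:det}.

\begin{lemma}\label{lem:plant}
There are a colorable $\gr S$-free graph $\gr W$ and homomorphisms $h_1,\dots,h_m\colon\gr D\to\gr W$ such that, for every valid coloring $\gamma$ of $\gr W$, some $\gamma\circ h_p$ agrees with $\delta$ on $P$.
\end{lemma}

\begin{proof}
A \emph{label} is a map $\omega$ from $[c]$ to the neighbors of $x$ in $\gr B$. Let $q$ be the number of labels, and take a hypergraph from Theorem~\ref{thm:EH} with $r=q|P|$ and $g=4\ell+6$. We call its vertices \emph{sites}. Split each hyperedge into $q$ disjoint sets of size $|P|$, called \emph{places}, and give these places the $q$ different labels. Index the sites of each place $p$ as $a(p,e)$, for $e\in P$. Then:
\begin{enumerate}[(i)]
\item however the sites are labeled, some place has the same label as all its sites;
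\item the incidence graph $I$ of sites and places has no cycle of length at most $4\ell+6$.
\end{enumerate}
Item (ii) holds because a cycle in $I$ gives a closed walk of the same length, without repeated edges, in the original incidence graph.

For each site $a$, let $\gr B_a$ be the following blow-up of $\gr B$. It has a \emph{center} $x_a$ in place of $x$, and every other vertex $z$ is replaced by \emph{twins} $z^p$, one for each place $p$. Two vertices are adjacent if the vertices they replace are adjacent. Thus $\gr B_a\to\gr B$.

Orient the forest $P$ toward a root in each component, so that every vertex is the tail of at most one edge. To \emph{occupy} a place $p$ with label $\omega$, take a new copy $\gr D^p$ of $\gr D$ and glue each $e\in P$ to the edge $x_ay^p$ of $\gr B_a$, where
\[
a=a(p,e)\qquad\text{and}\qquad y=\omega(\delta(e)).
\]
The tail of $e$ is identified with $x_a$ and its head with $y^p$. For a set $\Pi$ of places, let $\gr W_\Pi$ be obtained from the disjoint union of all $\gr B_a$ by occupying the places in $\Pi$.

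\smallskip\noindent
\emph{Claim. Occupying a further place $p\notin\Pi$ is a clean gluing of $\gr D$ and $\gr W_\Pi$.}

The edges of $P$ are thin in $\gr D$. So it suffices to show that, for distinct sites $a,a'$ of $p$, no path of length at most $\ell$ joins $\gr B_a$ to $\gr B_{a'}$ in $\gr W_\Pi$.

The graph $\gr W_\Pi$ is a union of pieces $\gr B_b$ and $\gr D^{p'}$, which are indexed by nodes of $I-p$. Each twin is glued to at most one vertex, and each vertex of $\gr D^{p'}$ is glued to at most one center. Hence a nontrivial class of identified vertices is of one of two kinds. It consists either of a single vertex of some $\gr D^{p'}$ with the twins glued to it, or of a center $x_b$, the vertices glued to it, and the twins glued to those. The pieces involved are within distance two of $p'$ or of $b$, respectively. So any two pieces that share a vertex are within distance four in $I-p$.

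A path of length at most $\ell$ from $\gr B_a$ to $\gr B_{a'}$ would thus give a path of length at most $4(\ell+1)$ from $a$ to $a'$ in $I-p$. Adding $p$ closes a cycle that contradicts (ii). This proves the claim.

\smallskip
The graph $\gr W_\emptyset$ maps to $\gr B$, so it is colorable and $\gr S$-free. By the claim and (G), every $\gr W_\Pi$ is $\gr S$-free. Choose an inclusion-maximal $\Pi$ for which $\gr W:=\gr W_\Pi$ is colorable, and let the homomorphisms $h_p$ be given by the copies $\gr D^p$ with $p\in\Pi$.

Let $\gamma$ be a valid coloring of $\gr W$. For every site $a$ and color $i$, there is a neighbor $y$ of $x$ such that \emph{all} edges from $x_a$ to twins of $y$ have color $i$. Otherwise we could pick a twin of each neighbor of $x$ that is joined to $x_a$ in another color, and any twin of each remaining vertex. This would give a validly colored copy of $\gr B$ that misses $i$ at $x$, contrary to Lemma~\ref{lem:star}. Choosing such a $y$ for each $i$ assigns a label to $a$.

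By (i), some place $p$ has the same label as all its sites. For every $e\in P$, the edge to which $e$ is glued when $p$ is occupied then has color $\delta(e)$ under $\gamma$. If $p\notin\Pi$, then by the claim and (G) the colorings $\gamma$ and $\delta$ combine to a valid coloring of $\gr W_{\Pi\cup\{p\}}$, which contradicts maximality. Hence $p\in\Pi$, and $\gamma\circ h_p$ agrees with $\delta$ on $P$.
\end{proof}

The graph $\gr W$ and the number $m$ depend only on $\F$ and $\gr S$.

\begin{proposition}\label{prop:lists}
Given $n$, one can construct in time polynomial in $n$ an $\gr S$-free graph $\gr W_n$ with edges $f_{p,t}$, for $p\in[m]$ and $t\in[n]$, that are pairwise at distance greater than $\ell$ and satisfy the following:
\begin{enumerate}[(1)]
\item in every valid coloring there is a $p$ such that $f_{p,1},\dots,f_{p,n}$ are all red;
\item in some valid coloring, for every $p$, the edges $f_{p,1},\dots,f_{p,n}$ have a common color.
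\end{enumerate}
\end{proposition}

\begin{proof}
For each pair $(p,t)$, add to $\gr W$ a new copy of $\gr D-V(P)$. For every edge $uv$ of $\gr D$ with $u\notin V(P)$ and $v\in V(P)$, join the new copy of $u$ to $h_p(v)$. Let $f_{p,t}$ be the new copy of $f$. By Lemma~\ref{lem:det}(2), each $f_{p,t}$ is at distance at least $\ell$ from $\gr W$, so these edges are pairwise at distance at least $2\ell$.

Sending the copy of $u$ added for $(p,t)$ to $h_p(u)$, and fixing $\gr W$, defines a homomorphism $\gr W_n\to\gr W$. Hence $\gr W_n$ is $\gr S$-free, and pulling back a valid coloring of $\gr W$ proves (2).

For (1), restrict a valid coloring to $\gr W$ and take $p$ from Lemma~\ref{lem:plant}. For each $t$ there is a homomorphism $\gr D\to\gr W_n$ that equals $h_p$ on $V(P)$ and sends $f$ to $f_{p,t}$. So $f_{p,t}$ is red by Lemma~\ref{lem:det}(1).
\end{proof}

\subsection{Reduction from 3-SAT}

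\begin{lemma}\label{lem:clause}
There is an $\gr S$-free graph $\gr T$ containing a cycle such that every valid coloring of $\gr T$ has a red edge, and every edge of $\gr T$ is the only red edge in some valid coloring.
\end{lemma}

\begin{proof}
Let $\gr T$ be a minimal subgraph of $\gr G$ that has no valid coloring without red edges. It contains a cycle, since otherwise the constant coloring $2$ would be valid. For any edge $e$, the graph $\gr T-e$ has a valid coloring without red edges, and this coloring stays valid when $e$ is added in red.
\end{proof}

\begin{proposition}\label{prop:sat}
Given a 3-CNF formula $\varphi$, one can construct in polynomial time an $\gr S$-free graph $\gr R$ and a set $M$ of thin edges of $\gr R$ such that:
\begin{enumerate}[(1)]
\item if $M$ is red in some valid coloring, then $\varphi$ is satisfiable;
\item if $\varphi$ is satisfiable, then for every color $j$ there is a valid coloring in which all edges of $M$ have color $j$.
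\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a \emph{wire}, which prevents two distant edges from both being red. Let $s=2\ell+4$, and take a path $v_0v_1\dots v_s$ with edges $e_t=v_{t-1}v_t$. For $1\leq t<s$, add a graph $\gr X_t$ that contains the path $v_{t-1}v_tv_{t+1}$ and whose other vertices are new:
\begin{itemize}
\item for odd $t$, it is a link, and we \emph{mark} its edges other than $e_t$ and $e_{t+1}$;
\item for even $t$, it is a copy of $\gr T$; we block its edges other than $e_t$ and $e_{t+1}$, and we mark their guards.
\end{itemize}
The wire can be assembled one piece at a time, where each gluing is along a single, previously unglued edge of a link. So all these gluings are clean. The marked edges and the \emph{ends} $e_1,e_s$ are unglued edges of links, and thus they are thin. A path in the wire can pass from $v_i$ to $v_{i'}$ without visiting another $v_t$ only if $|i-i'|\leq2$. Hence the ends are at distance at least $(s-2)/2>\ell$. The wire has two further properties.

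\smallskip\noindent
(W1) \emph{If the marked edges are red in a valid coloring, then the ends are not both red.}
Indeed, $e_t$ and $e_{t+1}$ are not both red for odd $t$, while at least one of them is red for even $t$. So if $e_1$ is red, then $e_3,e_5,\dots,e_{s-1}$ are red and $e_s$ is not.

\smallskip\noindent
(W2) \emph{Any colors of the ends that are not both red extend to a valid coloring in which the marked edges are red.}
Suppose that $e_s$ is not red. For even $t$, color $\gr X_t$ validly with $e_{t+1}$ as its only red edge, and make all marked edges red. Every link now has a red edge and an edge that is not red, so the coloring is valid by (L) and (G). If instead $e_1$ is not red, use $e_t$ in place of $e_{t+1}$.

\smallskip
We now define $\gr R$. For each clause of $\varphi$, take a separate copy of $\gr T$ and assign literals of the clause to all its edges, using every literal at least once. This is possible because $\gr T$ has at least three edges. Whenever two edges carry complementary literals, glue the ends of a new wire to them. These gluings are clean, so $\gr R$ is $\gr S$-free and the set $M$ of all marked edges consists of thin edges.

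Consider a valid coloring in which $M$ is red. The copy of $\gr T$ for each clause has a red edge, and by (W1) no two red edges carry complementary literals. Making the literals on red edges true satisfies $\varphi$. This proves (1).

Conversely, fix a satisfying assignment. Color the copy of $\gr T$ for each clause validly with a single red edge, chosen to carry a true literal. By (W2) and (G), this extends to a valid coloring of $\gr R$ in which $M$ is red. If $\gr F_j=\gr F_1$, exchange the colors $1$ and $j$ everywhere. If $\gr F_j\neq\gr F_1$, recolor only the edges of $M$ with $j$. In the second case the copies of $\gr T$ are unchanged and every link has an edge of color $j$, so the coloring is valid by (L) and (G). This proves (2).
\end{proof}

\subsection{Hardness proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a 3-CNF formula $\varphi$, construct $\gr R$ and $M$ by Proposition~\ref{prop:sat}, and put $n=|M|$. Take $m$ disjoint copies of $\gr R$ and glue $\gr W_n$ to them by identifying $f_{p,t}$ with the $t$-th edge of $M$ in the $p$-th copy. The edges of $M$ are thin and the edges $f_{p,t}$ are far apart, so the gluing is clean. The resulting graph $\gr Y$ is $\gr S$-free and is computed in polynomial time.

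If $\gr Y$ has a valid coloring, then $M$ is red in some copy of $\gr R$ by Proposition~\ref{prop:lists}(1), and so $\varphi$ is satisfiable. If $\varphi$ is satisfiable, color $\gr W_n$ as in Proposition~\ref{prop:lists}(2), and let $j_p$ be the common color of the edges $f_{p,t}$. Color the $p$-th copy of $\gr R$ by Proposition~\ref{prop:sat}(2) with $j=j_p$. By (G), these colorings combine to a valid coloring of $\gr Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:border}]
If a color has no $\gr S$-free obstruction, then using only this color is valid on every $\gr S$-free graph. Otherwise, choose an $\gr S$-free obstruction for each color and let $\gr M$ be the $\to$-greatest of these graphs. By Theorem~\ref{thm:main}, it suffices to find an $\gr S$-free graph in which every coloring has a monochromatic copy of $\gr M$.

If $\gr M=\gr K_k$, then $\gr S$ is a larger clique. Ne\v set\v ril and R\"odl~\cite{NR} proved that there is a $\gr K_{k+1}$-free graph in which every coloring has a monochromatic $\gr K_k$. If $\gr M=\gr C_k$ with $k\geq5$, then $\gr S$ is a clique or a shorter odd cycle. R\"odl and Ruci\'nski~\cite{RR} proved that there is a graph of girth $k$ in which every coloring has a monochromatic $\gr C_k$; see also~\cite{HRRS}. In both cases the graph is $\gr S$-free.
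\end{proof}

\section{Conclusion}

Hardness on $\gr S$-free graphs is unaffected by adding finitely many arbitrarily colored obstructions to which $\gr S$ maps. So the consequences of Theorem~\ref{thm:main} drawn in~\cite{BMP} follow as well. The method itself depends on the obstructions being monochromatic, most visibly in Lemma~\ref{lem:star}, and it does not give the dichotomy of~\cite{BFHP} for arbitrarily colored cliques. It would be interesting to know whether the maximality argument of Lemma~\ref{lem:plant} can replace the use of Ramsey theory in that setting too.

\end{document}
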